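# Operator means without monotonicity: a complete solvability criterion for the generalized Karcher equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be real analytic on $(0,\infty)$ with $g'>0$ and $g(1)=0$. The equation $\sum_i w_i\,g(X^{-1/2}A_iX^{-1/2})=0$ always defines a mean of positive definite matrices. We determine exactly when it defines a mean of operators. Uniqueness on Hilbert space, existence in all C\*-algebras, and dimension-free continuity of the matrix mean are each equivalent to one trace-norm inequality for Löwner matrices of $g$. Consequently all of Hansen's hyper-means extend to infinite dimensions, and the power mean of order $p$ does so if and only if $|p|\le2$. The method also gives six explicit operators with two Bures–Wasserstein barycenters, refuting a recently announced uniqueness theorem. Finally we disprove Hansen's convexity conjecture: in three or more variables the only convex hyper-mean is the arithmetic mean.

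## 1. Introduction

We write $A>0$ if $A$ is a positive invertible element of a unital C\*-algebra. A *generator* is a real analytic function $g:(0,\infty)\to\mathbb R$ with $g'>0$ and $g(1)=0$. Given $A_1,\dots,A_k>0$ and weights $w_i>0$ with sum one, the *generalized Karcher equation* for $X>0$ is

$$\sum_{i=1}^k w_i\,g\big(X^{-1/2}A_iX^{-1/2}\big)=0.\tag{1}$$

The choice $g=\log$ gives the Karcher mean, and $g_p(t)=(t^p-1)/p$ gives the power mean of order $p$. We also consider the equation of the Bures–Wasserstein barycenter,

$$\sum_{i=1}^k w_i\,\big(A_i\#X^{-1}\big)=I.\tag{2}$$

Here the geometric mean $A\#X^{-1}$ is the unique $T>0$ with $TXT=A$.

### Previous results

For matrices, Hansen [7] used geodesic convexity to show that (1) has a unique solution $M_g(A_1,\dots,A_k)$ for every generator. (His $g$ is our $-g$.) He called $M_g$ a *hyper-mean* when $g$ is operator convex, and conjectured that hyper-means are jointly convex. His method needs a trace, and he names the restriction to finite dimensions as its drawback. Equation (2) also has a unique solution for matrices [1, 4].

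In infinite dimensions, existence and uniqueness for (1) were known in these cases:

- $g=\log$ and $g=g_p$ with $|p|\le1$, by Lawson and Lim [12], following Lim and Pálfia [13]. Lawson [11] treats the Karcher mean in C\*-algebras.
- All operator monotone $g$, by Pálfia [15].
- $g=g_p$ with $1<|p|<2$, by Seo [16].

These are sufficient conditions, obtained from contractions in the Thompson metric. I know of no earlier necessary condition, and of no generator for which uniqueness was known to fail. For (2), Kim, Mer and Pálfia [10, §3] recently announced existence and uniqueness on every Hilbert space.

### New results

Let $g[a,b]=(g(a)-g(b))/(a-b)$, with $g[a,a]=g'(a)$. Given $a_1,\dots,a_n>0$ and a probability vector $(p_1,\dots,p_n)$, put

$$v=(\sqrt{p_j})_j,\qquad Q=I-vv^*,\qquad K=\Big[\sqrt{p_jp_l}\;\frac{a_j+a_l}{2}\;g[a_j,a_l]\Big]_{j,l}.$$

With $\|\cdot\|_1$ the trace norm, our criterion is

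$$\|QKQ\|_1\le\langle Kv,v\rangle\quad\text{for all }n,\ (a_j),\ (p_j)\text{ with }\sum_jp_j\,g(a_j)=0.\tag{L}$$

For $R>1$, let $\mathcal D_R$ be the set of $k$-tuples of positive definite matrices, of any common size, with spectra in $[R^{-1},R]$. Distances between tuples of equal size are measured in the operator norm.

**Theorem A.** *For a generator $g$, each of the following statements, taken for all $k$ and all weights, is equivalent to (L).*

1. *Equation (1) has exactly one solution for all data in every unital C\*-algebra.*
2. *Equation (1) has at least one solution for all data in every unital C\*-algebra.*
3. *On each $\mathcal D_R$, the matrix mean is a uniform limit of noncommutative polynomials.*
4. *On each $\mathcal D_R$, the matrix mean is uniformly continuous, with a modulus independent of the matrix size.*
5. *Equation (1) has at most one solution for all data in $B(\ell^2)$.*

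*If (L) fails, all five statements fail for some $k$ with equal weights.*

**Theorem B.**

*(a) Condition (L) holds for every generator $g(t)=f_0(t)+f_1(t)-f_2(1/t)$, where $f_0$ is operator monotone and $f_1,f_2$ are nondecreasing and operator convex on $(0,\infty)$. In particular, every hyper-mean exists uniquely in every unital C\*-algebra.*

*(b) Condition (L) implies $|g(t)|\le C(t^2+t^{-2})$ for some constant $C$.*

*(c) The power mean equation of order $p$ is uniquely solvable for all data in $B(\ell^2)$ if and only if $|p|\le2$.*

**Theorem C.** *There are six positive invertible operators on $\ell^2$ for which (2), with equal weights, has two distinct solutions. The Bures–Wasserstein barycenter of six matrices has no dimension-free modulus of continuity on some $\mathcal D_R$. There are data in a unital C\*-algebra for which (2) has no solution in that algebra.*

Thus the general uniqueness statement of [10] is false. Its proof transfers spectral information about maps $Y\mapsto\sum_jB_jYB_j$, with positive $B_j$, from the Hilbert–Schmidt class to all bounded operators. Magajna [14] showed that on all bounded operators such maps can have spectrum outside $[0,\infty)$.

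**Theorem D.**

*(a) Fix $k\ge3$ and any weights. A hyper-mean that is jointly convex on $4\times4$ matrices is the weighted arithmetic mean.*

*(b) Let $g$ be any generator. If its equally weighted matrix means are jointly convex for all $k$, then $g$ is affine. If they are monotone for all $k$, then $g$ is operator monotone.*

By the last assertion, every generator satisfying (L) outside Pálfia's class gives a non-monotone family of means.

## 2. Existence, uniqueness and dimension-free continuity

We treat (1) and (2) together, in the form $\sum_iw_iF(X,A_i)=0$, where

$$F(X,A)=g(X^{-1/2}AX^{-1/2})\qquad\text{or}\qquad F(X,A)=A\#X^{-1}-I.$$

The relation $T=F(X,A)$ is inverted by $A=G(X,T)$, where respectively

$$G(X,T)=X^{1/2}g^{-1}(T)X^{1/2}\qquad\text{or}\qquad G(X,T)=(I+T)X(I+T).$$

Here $T$ is any self-adjoint element with spectrum in $g((0,\infty))$, respectively $(-1,\infty)$. Both intervals contain $0$.

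The maps $F$ and $G$ respect direct sums and unital \*-homomorphisms. They are strongly continuous as long as the spectra of their arguments stay in fixed compact subsets of the domains. Let $M$ denote the matrix solution, and let $P_n$ be the projection of $\ell^2$ onto the first $n$ coordinates.

A finitely generated unital C\*-algebra embeds unitally in $B(\ell^2)$. Hence uniqueness in $B(\ell^2)$ implies uniqueness in every unital C\*-algebra.

**Proposition 2.1.** *Fix either equation, and fix $k$ and the weights. The statements in Theorem A satisfy $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow5$. If $\|\log M\|$ is bounded on each $\mathcal D_R$, then also $5\Rightarrow1$.*

*Proof.* Let $\mathcal M_R$ be the C\*-algebra of bounded functions that assign to each tuple in $\mathcal D_R$ a matrix of the same size. Let $\mathcal U_R\subset\mathcal M_R$ be the closure of the polynomials in the coordinate functions $\mathbf a_1,\dots,\mathbf a_k$.

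The implications $1\Rightarrow2$ and $3\Rightarrow4$ are clear.

$2\Rightarrow3$. Take a solution in $\mathcal U_R$ for the data $\mathbf a_i$. By uniqueness for matrices, it is the function $M$.

$4\Rightarrow5$. Let $X,Y\in B(\ell^2)$ be solutions for the same data $A_i$. Put

$$X_n=P_nXP_n+I-P_n,\qquad A_{i,n}=G\big(X_n,\;P_nF(X,A_i)P_n\big).$$

These operators commute with $P_n$, the operator $X_n$ solves the equation for the data $A_{i,n}$, and $A_{i,n}\to A_i$ strongly. Define $Y_n$ and $A'_{i,n}$ in the same way from $Y$. All $A_{i,n}$ and $A'_{i,n}$ have spectra in one interval $[R^{-1},R]$.

Fix $\varepsilon>0$, and let $\delta>0$ correspond to it under uniform continuity on $\mathcal D_R$. Fix $m$ and a unit vector $\xi\in P_m\ell^2$. By the theorem on quasicentral approximate units [2], some finite convex combination $E$ of $P_m,P_{m+1},\dots$ satisfies $\|[E,A_i]\|<\delta/2$ for all $i$. The unitary

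$$W=\exp\left(\frac\pi2\begin{pmatrix}0&-E\\E&0\end{pmatrix}\right)$$

satisfies $W(\xi,0)=(0,\xi)$ and $\|[W,A_i\oplus A_i]\|\le\frac\pi2\|[E,A_i]\|<\delta$.

Since $W-I$ has finite rank, $\|[W,A_{i,n}\oplus A'_{i,n}]\|<\delta$ for large $n$. For large $n$, $W$ also commutes with $P_n\oplus P_n$. Apply uniform continuity on the range of this projection to the tuple $(A_{i,n}\oplus A'_{i,n})_i$ and its conjugate by $W$. We get

$$\|W^*(X_n\oplus Y_n)W-X_n\oplus Y_n\|\le\varepsilon.$$

Evaluating at $(\xi,0)$ gives $|\langle(Y-X)\xi,\xi\rangle|\le\varepsilon$. Hence $X=Y$.

$5\Rightarrow1$. By the boundedness assumption, $M$ is a positive invertible element of $\mathcal M_R$. It solves the equation for the data $\mathbf a_i$. We show that $M\in\mathcal U_R$, using the idea behind the surjectivity of epimorphisms of C\*-algebras [9].

Let $\pi$ be the universal representation of $\mathcal M_R$. If $U$ is a unitary in $\pi(\mathcal U_R)'$, then $U\pi(M)U^*$ and $\pi(M)$ solve the same equation, so they are equal. By the bicommutant theorem, $\pi(M)$ lies in the weak operator closure of $\pi(\mathcal U_R)$. Every bounded functional on $\mathcal M_R$ is a linear combination of vector states of $\pi$. So every such functional that vanishes on $\mathcal U_R$ vanishes at $M$. By Hahn–Banach, $M\in\mathcal U_R$.

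Now let $A_i$ be data with spectra in $[R^{-1},R]$ in any unital C\*-algebra. Represent $C^*(I,A_1,\dots,A_k)$ faithfully on $\ell^2$. Since $P_nA_iP_n+I-P_n\to A_i$ strongly, every polynomial $q$ satisfies

$$\|q(A_1,\dots,A_k)\|\le\|q(\mathbf a_1,\dots,\mathbf a_k)\|.$$

Thus $\mathbf a_i\mapsto A_i$ extends to a unital \*-homomorphism on $\mathcal U_R$. The image of $M$ is a solution, and it is unique by statement 5. ∎

## 3. Sufficiency: a maximum principle

For a fixed unit vector $v$, write $\gamma(A)=\langle g(A)v,v\rangle$. The function $\lambda\mapsto\gamma(\lambda A)$ is strictly increasing.

Suppose $A$ is a positive definite matrix with eigenvalues $a_j$. Choose an orthonormal eigenbasis in which $v$ has nonnegative coordinates $\sqrt{p_j}$, and form $K$ and $Q$ as in the introduction. The derivative of $g$ at $A$ is entrywise multiplication by $[g[a_j,a_l]]$ (see [3, Ch. V]). Hence, for self-adjoint $H$,

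$$\frac{d}{ds}\Big|_{s=0}\gamma\big(e^{sH/2}Ae^{sH/2}\big)=\operatorname{Tr}KH.\tag{3}$$

If $Hv=\|H\|v$, then $H=\|H\|vv^*+QHQ$, and so

$$\operatorname{Tr}KH=\|H\|\langle Kv,v\rangle+\operatorname{Tr}(QKQH)\ \ge\ \|H\|\big(\langle Kv,v\rangle-\|QKQ\|_1\big).\tag{4}$$

Equality holds for a suitable self-adjoint unitary $H$ with $Hv=v$. On $v^\perp$, take $H=-1$ on the positive spectral subspace of $QKQ$ and $H=1$ on its complement.

We also use a duality. Put $\check g(t)=-g(1/t)$. The matrix $K$ for $\check g$ at $(a_j)$ equals the matrix $K$ for $g$ at $(1/a_j)$. So $g$ satisfies (L) if and only if $\check g$ does. Moreover, $X$ solves (1) if and only if $X^{-1}$ solves the equation for $\check g$ with data $A_i^{-1}$.

For the rest of this section assume (L).

**Lemma 3.1.** *On any Hilbert space, let $A>0$ and let $H$ be bounded and self-adjoint with $Hv=\|H\|v$. If $\gamma(A)\ge0$, then $\gamma(e^{H/2}Ae^{H/2})\ge0$.*

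*Proof.* Suppose first that the dimension is finite. For $\varepsilon>0$ put

$$u_\varepsilon(s)=\gamma\big(e^{s(H+\varepsilon I)/2}Ae^{s(H+\varepsilon I)/2}\big).$$

At a zero $s$ of $u_\varepsilon$, apply (3), (4) and (L) to the matrix inside $\gamma$. They give $u_\varepsilon'(s)\ge\varepsilon\operatorname{Tr}K>0$. Since $u_\varepsilon(0)\ge0$, it follows that $u_\varepsilon(1)>0$. Let $\varepsilon\to0$.

In general, fix $\lambda>1$, so that $\gamma(\lambda A)>0$. Let $P$ run through the net of finite rank projections with $Pv=v$. Put $A_P=\lambda PAP+I-P$ and $H_P=PHP$. Then $H_Pv=\|H_P\|v$, and eventually $\gamma(A_P)>0$. The finite-dimensional case gives $\gamma(e^{H_P/2}A_Pe^{H_P/2})\ge0$. Take the strong limit, and then let $\lambda\downarrow1$. ∎

**Lemma 3.2.** *There is $C>0$ such that $g(t)\le Ct^2$ for all $t>0$.*

*Proof.* In $\mathbb C^3$ take

$$v=e_1,\qquad z=(0,1,-1)^{\mathsf T},\qquad D=\operatorname{diag}(\tfrac12,1,2),\qquad A_0=\frac18\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$

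Then $\frac18I\le A_0\le\frac12I$, and $z$ is an eigenvector of $A_0$ orthogonal to $v$. Hence $\gamma(A_0+\tau zz^*)=\gamma(A_0)<0$ for all $\tau\ge0$.

Put $B_\tau=D(A_0+\tau zz^*)D$, so that $B_\tau\ge\frac1{32}I$. Lemma 3.1, with $e^{H/2}=D^{-1}$, forces $\gamma(B_\tau)<0$.

The largest eigenvalue $\lambda_\tau$ of $B_\tau$ is continuous in $\tau$ and tends to infinity. Corresponding unit eigenvectors $y_\tau$ can be chosen to converge to $Dz/\|Dz\|=(0,1,-2)^{\mathsf T}/\sqrt5$. Since $B_\tau v=\frac1{16}(1,1,2)^{\mathsf T}$,

$$\lambda_\tau\langle y_\tau,v\rangle=\langle y_\tau,B_\tau v\rangle\longrightarrow-\frac3{16\sqrt5}\ne0.$$

On the other hand,

$$0>\gamma(B_\tau)\ge g(\lambda_\tau)\,|\langle y_\tau,v\rangle|^2+g(1/32).$$

Thus $g(t)=O(t^2)$ as $t\to\infty$. Since $g\le0$ on $(0,1]$, the lemma follows. ∎

Let $\nu$ be a compactly supported probability measure on $(0,\infty)$, and let $0<\delta<1$. Lemma 3.2 gives $\int g\,d\nu\le g(\delta)\,\nu((0,\delta])+C\int t^2d\nu$. For a sequence of such measures we conclude:

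$$g(0+)=-\infty,\quad\int t\,d\nu_m\to0,\quad\sup_m\int t^2d\nu_m<\infty\quad\Longrightarrow\quad\int g\,d\nu_m\to-\infty.\tag{5}$$

**Lemma 3.3.** *In Lemma 3.1, if $H\ne0$ and $\gamma(A)=0$, then $\gamma(e^{H/2}Ae^{H/2})>0$.*

*Proof.* Put $r=\|H\|$, $A_s=e^{sH/2}Ae^{sH/2}$ and $u(s)=\gamma(A_s)$. By Lemma 3.1, $u\ge0$ on $[0,1]$. Suppose that $u(1)=0$.

If $u(s)>0$ for some $s\in(0,1)$, then $\gamma(\lambda A_s)\ge0$ for some $\lambda<1$. Lemma 3.1, applied with $(1-s)H$, gives $0\le\gamma(\lambda A_1)<u(1)$, a contradiction. So $u=0$ on $[0,1]$. By the holomorphic functional calculus $u$ is real analytic, so $u=0$ on $\mathbb R$.

Let $\nu_s$ be the spectral measure of $A_s$ at $v$. Suppose $g(0+)=-\infty$. For $s\le0$,

$$\int t\,d\nu_s=e^{sr}\langle Av,v\rangle,\qquad\int t^2d\nu_s=e^{sr}\|e^{sH/2}Av\|^2\le\|Av\|^2.$$

By (5), $u(s)\to-\infty$ as $s\to-\infty$, a contradiction.

Suppose instead that $g(0+)$ is finite. As $s\to+\infty$ we have $\int t^{-1}d\nu_s=e^{-sr}\langle A^{-1}v,v\rangle\to0$. Hence $\nu_s([2,\infty))\to1$ and $\liminf u(s)\ge g(2)>0$, again a contradiction. ∎

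**Proposition 3.4.** *Equation (1) has at most one solution in every unital C\*-algebra, and $\|\log M_g\|$ is bounded on each $\mathcal D_R$.*

*Proof.* *Uniqueness.* Equation (1) is congruence invariant. Indeed, for invertible $Z$ the element $U=(ZXZ^*)^{-1/2}ZX^{1/2}$ is unitary, and

$$F(ZXZ^*,ZAZ^*)=UF(X,A)U^*.$$

So two distinct solutions may be taken to be $I$ and $e^{-H}$, with $H\ne0$. Interchanging the two solutions before normalizing reflects the spectrum of $H$. We may therefore assume that $\|H\|$ lies in the spectrum of $H$.

Take a state whose value at $H$ is $\|H\|$. Its GNS representation $\pi$ has a unit vector $\xi$ with $\pi(H)\xi=\|H\|\xi$. Put

$$A=\bigoplus_i\pi(A_i),\qquad\tilde H=\bigoplus_i\pi(H),\qquad v=\bigoplus_i\sqrt{w_i}\,\xi.$$

The two equations give $\gamma(A)=0=\gamma(e^{\tilde H/2}Ae^{\tilde H/2})$. This contradicts Lemma 3.3.

*Boundedness.* Suppose that $r=\|\log X\|\to\infty$ along a sequence of means $X$ of tuples in $\mathcal D_R$. After passing to a subsequence, and to $\check g$ and inverses if necessary, there are unit vectors $v$ with $Xv=e^rv$. Put $B_i=X^{-1/2}A_iX^{-1/2}$. Since $X\ge e^{-r}I$,

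$$\langle B_iv,v\rangle\le Re^{-r},\qquad\|B_iv\|\le R.$$

Let $\nu$ be the weighted average of the spectral measures of the $B_i$ at $v$. Then $\int g\,d\nu=0$, $\int t\,d\nu\to0$ and $\int t^2d\nu\le R^2$. If $g(0+)=-\infty$, this contradicts (5).

If $g(0+)$ is finite, then (1) gives $w_ig(B_i)\le|g(0+)|\,I$. So $g$ is uniformly bounded on the supports of the measures $\nu$. These measures concentrate at $0$, so $\int g\,d\nu\to g(0+)<0$, a contradiction. ∎

By Propositions 2.1 and 3.4, condition (L) implies all five statements of Theorem A.

## 4. Necessity: two solutions on a tree

The following construction is modelled on symmetry breaking in spin systems on trees. It applies to both choices of $F$ in Section 2.

Fix $n\ge2$, $N\ge1$ and $J=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, where $\sigma_j=\pm1$ and $\sigma_1=1$. For a positive definite $n\times n$ matrix $A$, define

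$$\Psi_A(s)=N\,F(e^{-sJ},A)_{11}+\sum_{j=2}^nF(e^{-s\sigma_jJ},A)_{jj}.$$

**Lemma 4.1.** *Suppose that $\Psi_A(s)=\Psi_A(-s)=0$ for some $s\ne0$. Then there are $k=n(N+n-1)$ positive invertible operators $A_i$ on $\ell^2$ for which $\sum_iF(X,A_i)=0$ has two distinct solutions.*

*Proof.* Put $d=N+n-1$. We construct a countably infinite set $V$, signs $\tau:V\to\{\pm1\}$, and a family of *blocks*. Each block is an ordered $n$-tuple $(x_1,\dots,x_n)$ of distinct points and has one of $d$ colours. We require:

- (a) Every point lies in exactly one block of each colour.
- (b) Every point occupies position $1$ in exactly $N$ blocks, and each position $j\ge2$ in exactly one block.
- (c) In every block, $\tau(x_j)=\sigma_j\tau(x_1)$.

Start with one point of sign $+1$. At each stage, every point created at the previous stage lies in at most one block. Attach its missing blocks, matching its missing positions with its missing colours in any way. Fill all other positions of these blocks with new points, whose signs are determined by (c). The union of all stages satisfies (a)–(c).

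On $\ell^2(V)$ let $S$ be multiplication by $\tau$. Let $U=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^n)$, where $\zeta$ is a primitive $n$th root of unity. By (a), the blocks of any one colour $c$ partition $V$. So we may define

$$A_{c,l}=\bigoplus_{\text{blocks of colour }c}U^lAU^{-l},\qquad1\le c\le d,\quad1\le l\le n.$$

On a block, $S$ acts as $\tau(x_1)J$, which commutes with $U$. Averaging over conjugation by the powers of $U$ removes all off-diagonal entries. Hence, on each block of colour $c$, the operator $\sum_lF(e^{-sS},A_{c,l})$ is $n$ times the diagonal part of $F(e^{-s\tau(x_1)J},A)$.

If $x=x_j$, then $\tau(x_1)=\sigma_j\tau(x)$. By (b), the operator $\sum_{c,l}F(e^{-sS},A_{c,l})$ is therefore diagonal, with entry $n\Psi_A(s\tau(x))=0$ at $x$. The same holds with $-s$ in place of $s$. So $e^{-sS}$ and $e^{sS}$ are two distinct solutions. ∎

**End of the proof of Theorem A.** Suppose that (L) fails at $(a_j)$ and $(p_j)$. Then $n\ge2$. Put $A=\operatorname{diag}(a_j)$. By (3) and the equality case of (4), there is a self-adjoint unitary $J$ with $Jv=v$ such that

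$$u(s)=\gamma(e^{sJ/2}Ae^{sJ/2})\quad\text{satisfies}\quad u(0)=0,\quad u'(0)<0.$$

Change the orthonormal basis so that $v=e_1$ and $J$ is diagonal. Then $u(s)=F(e^{-sJ},A)_{11}$. Fix $s>0$ with $u(s)<0<u(-s)$, and then fix $N$ so large that

$$\Psi_A(s)<0<\Psi_A(-s).\tag{6}$$

For $\theta\in[0,1]$, each function $\lambda\mapsto\Psi_{\lambda A^\theta}(\pm s)$ is strictly increasing, negative for small $\lambda>0$, and positive for large $\lambda$. It is jointly continuous in $(\lambda,\theta)$, so its unique zero $\lambda_\pm(\theta)$ is continuous in $\theta$.

Since $\Psi_{\lambda I}(\pm s)=(N+n-1)\,g(\lambda e^{\pm s})$, we have $\lambda_+(0)=e^{-s}<e^s=\lambda_-(0)$. By (6), $\lambda_+(1)>1>\lambda_-(1)$. Hence $\lambda_+(\theta)=\lambda_-(\theta)$ for some $\theta$, and Lemma 4.1 applies to the matrix $\lambda_+(\theta)A^\theta$.

Thus statement 5 fails with equal weights. By Proposition 2.1, so do statements 1–4. ∎

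**Proof of Theorem C.** Take $n=N=2$, $J=\operatorname{diag}(1,-1)$ and $s=\log2$. Put

$$B=\begin{pmatrix}172&105\sqrt5\\105\sqrt5&641/2\end{pmatrix},$$

$$T^+=\frac1{27}\begin{pmatrix}174&105\sqrt5\\105\sqrt5&321\end{pmatrix},\qquad T^-=\frac1{45}\begin{pmatrix}345&210\sqrt5\\210\sqrt5&645\end{pmatrix}.$$

All three matrices are positive definite with determinant one. Direct multiplication gives

$$T^+\operatorname{diag}(\tfrac12,2)\,T^+=B=T^-\operatorname{diag}(2,\tfrac12)\,T^-.$$

Hence $T^\pm=B\#e^{\pm sJ}$. Furthermore,

$$2T^+_{11}+T^-_{22}=\frac{116}9+\frac{129}9=\frac{245}9,\qquad2T^-_{11}+T^+_{22}=\frac{138}9+\frac{107}9=\frac{245}9.$$

Let $A=(27/245)^2B$. For $F(X,A)=A\#X^{-1}-I$ we obtain

$$\Psi_A(\pm s)=\frac{27}{245}\big(2T^\pm_{11}+T^\mp_{22}\big)-3=0.$$

Lemma 4.1 gives six operators for which (2) has the two solutions $2^S$ and $2^{-S}$. Here $V$ is the vertex set of the 3-regular tree, and $S$ is $+1$ on one class of its bipartition and $-1$ on the other. The remaining assertions follow from the implications $2\Rightarrow4\Rightarrow5$ in Proposition 2.1. ∎

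## 5. Applying the criterion

We use two classical facts [3, Ch. V; 8].

First, an operator monotone function $f$ on $(0,\infty)$ is concave, has positive semidefinite Löwner matrices $[f[a_j,a_l]]$, and has the form

$$f(t)=f(1)+\int_{[0,1]}\ell_s(t)\,d\mu(s),\qquad\ell_s(t)=\frac{t-1}{\phi_s(t)},\quad\phi_s(t)=1-s+st,\tag{7}$$

where $\mu$ is a finite positive measure.

Second, if $f$ is continuous and operator convex on $[0,\infty)$, then $(f(t)-f(0))/t$ is operator monotone. A nondecreasing convex function on $(0,\infty)$ has a finite limit at $0$. So every nondecreasing operator convex $f$ on $(0,\infty)$ has the form

$$f(t)=f(0+)+t\,m(t),\qquad m\ge0\text{ operator monotone}.\tag{8}$$

**Proof of Theorem B.** (a) We prove the inequality in (L) for each summand, without the constraint $\sum_jp_jg(a_j)=0$. This unconstrained inequality is preserved under sums and under $f\mapsto\check f$. So it suffices to treat $f_0$ and $f_1$.

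For $\ell_s$ we have

$$\frac{a+b}2\,\ell_s[a,b]=\frac{a+b}{2\phi_s(a)\phi_s(b)}.$$

At a real vector $x$ with $\sum_jx_j=0$, the quadratic form of this kernel equals $\alpha\beta$, where

$$\alpha=\sum_j\frac{x_j}{\phi_s(a_j)},\qquad\beta=\sum_j\frac{x_ja_j}{\phi_s(a_j)}.$$

Since $(1-s)\alpha+s\beta=0$, we have $\alpha\beta\le0$. By (7), $QKQ\le0$ for $f_0$. Therefore

$$\|QKQ\|_1=-\operatorname{Tr}QKQ=\langle Kv,v\rangle-\operatorname{Tr}K\le\langle Kv,v\rangle.\tag{9}$$

For $f_1$, written as in (8), we have the identity

$$\frac{a+b}2\,f_1[a,b]=\frac{a\,m(a)+b\,m(b)}2+ab\,m[a,b].$$

Thus $K=\frac12(yv^*+vy^*)+K'$, where $y_j=\sqrt{p_j}\,a_jm(a_j)$ and $K'\ge0$. Since $m$ is nonnegative and concave, $am'(a)\le m(a)$. Hence

$$\|QKQ\|_1=\operatorname{Tr}QK'Q\le\sum_jp_ja_j^2m'(a_j)\le\sum_jp_ja_jm(a_j)=\langle y,v\rangle\le\langle Kv,v\rangle.$$

(b) Apply Lemma 3.2 to $g$ and to $\check g$.

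(c) Put $g_0=\log$. The function $g_p$ is operator monotone for $|p|\le1$ and operator convex for $1\le p\le2$. Also $\check g_p=g_{-p}$. So (a) applies when $|p|\le2$. When $|p|>2$ the bound in (b) fails. Theorem A gives the conclusion in both cases. ∎

The next two examples show that neither (a) nor (b) can replace the criterion.

**Example 5.1 (a bounded generator that fails).** Let $g(t)=(t^q-1)/(t^q+1)$. Take $(a_j)=(\frac12,1,2)$ and $p_j=\frac13$, so that the constraint in (L) holds. As $q\to\infty$, we have $K=\frac q6e_2e_2^*+O(1)$. Hence $\|QKQ\|_1=q/9+O(1)$, while $\langle Kv,v\rangle=q/18+O(1)$. So (L) fails for large $q$.

**Example 5.2 (a generator outside the class in (a) that succeeds).** Fix a nonreal $s$, and put $g=\log+\varepsilon\operatorname{Re}\ell_s$. The functions $1/\phi_s(t)$ and $t/\phi_s(t)$ are bounded on $(0,\infty)$. So the matrices $K$ for $\operatorname{Re}\ell_s$ are uniformly bounded in trace norm. For $\log$, formula (9) gives $\langle Kv,v\rangle-\|QKQ\|_1=1$. Hence $g$ is a generator satisfying (L) for small $\varepsilon>0$. It has a nonreal pole, whereas the functions in (a) extend holomorphically to $\mathbb C\setminus(-\infty,0]$.

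## 6. Hansen's convexity conjecture

**Proof of Theorem D.** Normalize $g'(1)=1$, and write $g(1+x)=\sum_{r\ge1}c_rx^r$.

(a) Write $\mathbb E$ for the weighted average over $i$. Let $A_i=I+\varepsilon H_i$, with $H_i$ self-adjoint and $\mathbb EH=0$. By the implicit function theorem, the mean $X$ is analytic in $\varepsilon$ near $0$. Multiplying (1) on both sides by $X^{1/2}$ gives

$$\sum_{r\ge1}c_r\,\mathbb E\Big[(A-X)\big(X^{-1}(A-X)\big)^{r-1}\Big]=0.$$

Put $\Sigma=\mathbb EH^2$. Comparing powers of $\varepsilon$ yields

$$X=I+\varepsilon^2c_2\Sigma+\varepsilon^3c_3\,\mathbb EH^3+\varepsilon^4X_4+O(\varepsilon^5),$$

$$X_4=c_4\,\mathbb EH^4+(c_2^3-2c_2c_3)\,\Sigma^2-c_2(c_2+c_3)\,\mathbb E[H\Sigma H].$$

Since $k\ge3$, there are $\xi_i\in\mathbb R^2$ with $\mathbb E\xi=0$ and $\mathbb E\,\xi\xi^{\mathsf T}=I_2$. Let $\eta_i$ be $\xi_i$ rotated by $\pi/2$. On $\mathbb C\oplus\mathbb C^2\oplus\mathbb C$ define

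$$H_i(\tau)=\begin{pmatrix}0&\xi_i^{\mathsf T}&0\\\xi_i&0&\tau\eta_i\\0&\tau\eta_i^{\mathsf T}&0\end{pmatrix},\qquad-1\le\tau\le1.$$

Then

$$H_i^2=\operatorname{diag}\big(|\xi_i|^2,\ \xi_i\xi_i^{\mathsf T}+\tau^2\eta_i\eta_i^{\mathsf T},\ \tau^2|\xi_i|^2\big),\qquad\Sigma=\operatorname{diag}\big(2,\ (1+\tau^2)I_2,\ 2\tau^2\big).$$

The $(1,1)$ entries of $\Sigma$, $\Sigma^2$, $\mathbb EH^3$ and $\mathbb EH^4$ do not depend on $\tau$. That of $\mathbb E[H\Sigma H]$ is $2(1+\tau^2)$. Writing $X(\tau)$ for the mean, we obtain

$$\Big(\frac{X(1)+X(-1)}2-X(0)\Big)_{11}=-2c_2(c_2+c_3)\,\varepsilon^4+O(\varepsilon^5).$$

The data are affine in $\tau$, so joint convexity forces $c_2(c_2+c_3)\le0$.

For a hyper-mean, write $g$ as in (8), and let $\mu$ represent $m$ as in (7). Expansion at $t=1$ gives

$$c_2=\int(1-s)\,d\mu(s),\qquad c_2+c_3=\int(1-s)^2\,d\mu(s).$$

Their product is positive unless $\mu$ is concentrated at $s=1$. In that case $t\,m(t)$ is affine. So $g(t)=t-1$, and $M_g$ is the weighted arithmetic mean.

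(b) The equally weighted mean of $A$ and $k-1$ copies of $I$ solves

$$\varepsilon\,g(X^{-1/2}AX^{-1/2})+(1-\varepsilon)\,g(X^{-1})=0,\qquad\varepsilon=1/k.$$

The implicit function theorem at $\varepsilon=0$, $X=I$ gives

$$g(A)=\lim_{k\to\infty}k\,\big(M_g(A,I,\dots,I)-I\big).$$

Hence monotonicity of all these means makes $g$ operator monotone. Convexity of all of them makes $g$ operator convex, and then the proof of (a) shows that $g$ is affine. ∎

**Remark.** The last example of [7] asserts that $((1+t^p)/2)^{1/p}$ is operator convex for $1\le p\le2$. This fails for $1<p\le2$. The function has a branch point at $e^{i\pi/p}$, whereas operator convex functions on $(0,\infty)$ extend holomorphically to the upper half-plane.

**Questions left open.** The non-existence statements above concern the C\*-algebra $\mathcal U_R$. We do not decide whether a solution can fail to exist in $B(\ell^2)$ itself. We also do not determine the least number of operators for which (2) has two solutions.
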